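\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\noi{\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\Lc}{\mathrm{L}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Proof}{\medskip\noindent{\it Proof.} }
\newcommand{\Qed}{\hfill$\square$\medskip}

\title{On the existence and uniqueness of space\\ in a general spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noi The space of a reference fluid, i.e.\ of a time-like vector field, is the set of its maximal integral curves. Several sufficient conditions are known for this set to be a Hausdorff manifold. First, we find exactly the spacetimes in which this holds for every fluid: they are those in which every metric with strictly narrower light cones is globally hyperbolic. All fluids then have diffeomorphic spaces. For a causally continuous spacetime this condition is equivalent to global hyperbolicity, but for a stably causal one it is strictly weaker. Second, we show that even a Hausdorff space can depend on the fluid. Every four-dimensional standard static spacetime that is not globally hyperbolic, for example anti-de Sitter spacetime, carries continuum many fluids whose spaces are pairwise non-homeomorphic Hausdorff manifolds. These fluids can be taken arbitrarily slow with respect to the static observers.
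\end{abstract}

\section{Introduction}

To say that two events occur at the same place, one has to choose a network of observers. In a relativistic spacetime $(\V,g)$, such a network is described by a time-like vector field $v$, called a {\it reference fluid} \cite{Cattaneo}. A place is then the world line of one observer, and the {\it space} $\N_v$ is the set of these world lines. If spatial distances are to be defined on it, $\N_v$ should be a Hausdorff manifold. If one is to speak of the topology of space without naming the observers, this manifold should moreover be independent of $v$.\\

Arminjon \cite{A13,A16} gave $\N_v$ an atlas when $v$ is ``normal'', and identified the local spaces of Ref.~\cite{AR} with open subsets of it. The Hausdorff property is an additional requirement, for which Ref.~\cite{A16} has a sufficient condition. In causality theory, Harris \cite{Harris} had obtained an atlas for any fluid in a chronological spacetime. Harris and Low \cite{HL} proved that the space is then Hausdorff if no world line lies in the past of every point of another one, and showed that this condition is not necessary. They also proved that, if the observers have no event horizons, the space is diffeomorphic to any properly embedded acausal space-like hypersurface. Costa e Silva and Flores \cite{CF} extended the Hausdorff criterion to causal vector fields; it applies in particular in any globally hyperbolic spacetime. A necessary and sufficient condition for the Hausdorff property is known for the much larger space of {\it all} inextendible causal curves \cite[Prop.~1.4]{HL}, but the curves used there need not belong to one fluid.\\

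After recalling the known results (Sect.~\ref{Known}), we characterize the spacetimes in which every fluid has a Hausdorff space (Theorem~1) and compare them with the globally hyperbolic ones (Theorem~2). Then we construct fluids with different Hausdorff spaces in a given spacetime (Theorem~3). That construction rests on Gabai's decomposition of the Whitehead manifold \cite{Gabai}.

\section{The space of one reference fluid}\label{Known}

\subsection{Definitions}

A spacetime is a connected, Hausdorff, second countable smooth 4-manifold $\V$ with a smooth time-oriented metric $g$ of signature $(+,-,-,-)$. (Sects.~\ref{Known} and \ref{All} hold in any dimension $\geq 3$, with the same proofs.) It is {\it chronological} if it has no closed time-like curve. A {\it fluid} is a smooth future-directed time-like vector field $v$; its normalization plays no role. The maximal integral curve, or {\it orbit}, through $X$ is denoted by $l_X$, and
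\be
\N_v=\{l_X;\ X\in\V\}
\ee
carries the quotient topology.

The field $v$ is {\it normal} \cite{A13} if each point lies in the domain $\U$ of a chart in which $v=\partial_0$, such that $l\cap\U$ is connected for every orbit $l$. In that case the spatial coordinates of suitable charts make an atlas on $\N_v$ \cite{A13,A16}. The topology of that atlas is the quotient topology, because the spatial projection $\R^4\to\R^3$ is continuous and open.

A {\it section} of $v$ is a smooth embedded hypersurface $\Sigma$ that meets each orbit exactly once, transversally. By the implicit function theorem, $X\mapsto l_X\cap\Sigma$ is then smooth. It induces a homeomorphism $\N_v\to\Sigma$, which is a diffeomorphism for the above atlas.

\subsection{Normality and chronology}

The first part of the next statement is essentially contained in Refs.~\cite{Harris,HL}.

\paragraph{Proposition 1.} {\it If $\V$ is chronological, every fluid is normal. If it is not, some fluid has a space containing a non-closed point. That fluid is not normal and its space is not Hausdorff.}

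\Proof Take a flow box $]-2\delta,2\delta[\,\times\mathrm{D}$ around a given point, with $v=\partial_0$. As the chronological relation $\ll$ is open, we may shrink $\mathrm{D}$ so that $(0,{\bf y})\ll(\delta,{\bf x})$ for all ${\bf x},{\bf y}\in\mathrm{D}$. An orbit that passes through $(0,{\bf x})$ and later through $(0,{\bf y})$ passes through $(\delta,{\bf x})$ in between, and so yields a closed time-like curve. Hence, under chronology, each orbit meets the box in at most one segment.

If $\V$ has a closed time-like curve, smoothing and a $C^1$-small perturbation give an embedded one. Identify a tubular neighborhood with a disc bundle, equipped with a metric connection. The horizontal lift of the tangent field, minus the radial field of the fibres, is time-like near the curve. Extend it from a smaller neighborhood to a fluid. The nearby orbits spiral towards the closed curve, so they are not closed subsets of $\V$. \Qed

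\subsection{Two questions}

Normality does not imply the Hausdorff property. For $v=\partial_t$ in Minkowski spacetime minus a point, the two halves of the punctured world line cannot be separated in $\N_v$. So we ask: in which spacetimes is the space Hausdorff for every fluid? And when two fluids both have Hausdorff spaces, must these spaces be homeomorphic?

\section{The spacetimes in which every fluid has a Hausdorff space}\label{All}

\subsection{Narrower metrics and ladders}

For two Lorentzian metrics, write $g'<g$ if every non-zero future $g'$-causal vector is future $g$-time-like. We denote by $(\K_k)$ an exhaustion of $\V$ by compact sets, with $\K_0=\emptyset$ and $\K_k\subset\mathrm{int}\,\K_{k+1}$. A piecewise smooth time-like curve can be smoothed in arbitrarily small neighborhoods of its corners, keeping the corner points on the curve if desired. We also use the following results of causality theory.

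\begin{itemize}
\item[(F1)] If $g$ is chronological and $g'<g$, then $g'$ is stably causal. Hence it is strongly causal and has a time function, i.e.\ a continuous function that increases strictly along future causal curves \cite[\S6.4]{HE}.
\item[(F2)] A strongly causal spacetime in which all sets $J^+(P)\cap J^-(Q)$ are relatively compact is globally hyperbolic \cite[Lemma 4.29]{BEE}.
\item[(F3)] A globally hyperbolic spacetime has a smooth space-like Cauchy hypersurface \cite{BS}. In it, $J^+(\K)\cap J^-(\K')$ is compact if $\K$ and $\K'$ are compact \cite[\S6.6]{HE}.
\item[(F4)] In a strongly causal spacetime that is not globally hyperbolic, some future-inextendible time-like curve lies in the past $I^-(Q)$ of a point \cite{Penrose}.
\item[(F5)] An {\it indecomposable future} is a non-empty set $\mathrm{F}=I^+(\mathrm{F})$ in which any two points have a common chronological predecessor. The sets $I^+(X)$ are examples. Each indecomposable future is $I^+(\eta)$ for some past-directed time-like curve $\eta:[0,\infty[\,\to\V$ \cite{GKP}.
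\end{itemize}

The next lemma is standard; for (ii), compare Ref.~\cite{Minguzzi}.

\paragraph{Lemma 1.} (i) {\it Let $\mathcal{E}\subset T\V$ be a set of time-like vectors whose part over each compact set is compact. There is $g'<g$ for which all vectors of $\mathcal{E}$ are time-like.}

\noi (ii) {\it Let $g'<g$ and let $A\neq B$ be points of an open set $\mathrm{O}$. Suppose that there are future $g'$-causal curves in $\mathrm{O}$ from $A_k$ to $B_k$, with $A_k\to A$ and $B_k\to B$. Then there is a future $g$-time-like curve in $\mathrm{O}$ from $A$ to $B$.}

\Proof (i) Let $u$ be a unit fluid. Take $g'=g-\lambda\,u^\flat\otimes u^\flat$, where $\lambda$ is a smooth function with $0<\lambda<1$ and $\lambda<g(\xi,\xi)/g(u,\xi)^2$ for $\xi\in\mathcal{E}$.

(ii) Take small disjoint closed coordinate balls in $\mathrm{O}$, centred at $A$ and $B$. If the first is small enough, there is a fixed closed convex cone $\Gamma\subset\R^4$ which, at every point of the ball, contains the future $g'$-causal vectors and consists of $0$ and future $g$-time-like vectors. The $k$th curve first reaches the boundary sphere at a point $A'_k$ with $A'_k-A_k\in\Gamma$. By compactness, the straight segment from $A$ to $A'_k$ is $g$-time-like for large $k$. Replace the initial arc by this segment, and proceed likewise at $B$. \Qed

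Call {\it ladder} a pair of smooth time-like curves $\gamma,\eta:[0,\infty[\,\to\V$, the first future-directed and the second past-directed, such that:
\begin{itemize}
\item both are proper, i.e.\ they eventually stay outside any compact set;
\item for every compact set $\K$, some future time-like curve in $\V\setminus\K$ goes from a point of $\gamma$ to a point of $\eta$.
\end{itemize}
The latter curves are the {\it rungs}. The requirement that the rungs avoid any given compact set is absent from the ``ancestral pairs'' of Ref.~\cite{HL}. It will allow us to fit infinitely many rungs into one smooth fluid.

\subsection{A necessary and sufficient condition}

\paragraph{Theorem 1.} {\it For any spacetime $(\V,g)$, the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] The space $\N_v$ is Hausdorff for every fluid $v$.
\item[{\rm (b)}] The spacetime is chronological and contains no ladder.
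\item[{\rm (c)}] Every metric $g'<g$ is globally hyperbolic.
\item[{\rm (d)}] Any finite family of fluids has a common section.
\end{itemize}
When they hold, every fluid is normal, and the spaces $\N_v$ are second countable Hausdorff manifolds, all diffeomorphic to one another.}

\Proof (c)$\Rightarrow$(d). By Lemma 1(i), the given fluids are time-like for some $g'<g$. An orbit of a non-vanishing field is inextendible. So a smooth space-like Cauchy hypersurface of $g'$ is a common section.\\

(d)$\Rightarrow$(a) is immediate. With Proposition 1, (d) also gives the last assertion.\\

(a)$\Rightarrow$(b). Chronology follows from Proposition 1. Suppose that $(\gamma,\eta)$ is a ladder. We shall construct a fluid whose space is not Hausdorff.

Choose a smooth rung in each set $\V\setminus\K_k$. These rungs form a locally finite family. By Lemma 1(i), they are time-like for some $g'<g$, and so are $\gamma$ and $\eta$. In this part of the proof, ``time-like'' and ``fluid'' refer to $g'$; such a fluid is also a fluid for $g$. Let $\tau$ be a time function for $g'$. The parameters of the ends of the rungs on $\gamma$ and $\eta$ tend to infinity, whence
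\be\label{order}
\tau(\gamma(s))<\tau(\eta(s'))\qquad\mbox{for all }s,s'\geq0 .
\ee
Thus $\gamma$ and $\eta$ are disjoint, closed, embedded half-lines. Shorten each rung so that it meets them only at its ends. Using a partition of unity, extend $\dot\gamma$ and $-\dot\eta$ to a fluid $v_0$. Set $X=\gamma(0)$ and $Y=\eta(0)$, and fix a Riemannian distance on $\V$.

We construct inductively fluids $v_k$ and compact arcs $\sigma_k$ such that:
\begin{itemize}
\item $\sigma_k$ is an integral curve of $v_k$ that starts within $1/k$ of $X$ and ends within $1/k$ of $Y$;
\item $v_k-v_{k-1}$ has compact support in the open set
\[
\mathrm{O}_k=\V\setminus(\K_k\cup\gamma\cup\eta\cup\sigma_1\cup\dots\cup\sigma_{k-1}).
\]
\end{itemize}
At step $k$, choose a rung disjoint from the compact set $\K_k\cup\sigma_1\cup\dots\cup\sigma_{k-1}$. It goes from $\gamma(s)$ to $\eta(s')$, say, and lies in $\mathrm{O}_k$ except for its ends. Take on it a point $A$ just after the start and a point $B$ just before the end. The field $v_{k-1}$ equals $v_0$ on $\gamma\cup\eta$. Hence, if $A$ and $B$ are close enough to the ends, its flow for the time $-s$ takes $A$ within $1/k$ of $X$, and its flow for the time $s'$ takes $B$ within $1/k$ of $Y$.

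Join these two orbit segments by the arc $AB$ of the rung, and smooth the two corners inside $\mathrm{O}_k$. This gives a time-like arc $\sigma_k$, which is embedded because $\tau$ increases along it. Its tangent is $v_{k-1}$ outside a compact subarc contained in $\mathrm{O}_k$. Extend $\dot\sigma_k$ to a fluid $u$. Let $\phi:\V\to[0,1]$ be smooth, equal to 1 on that subarc, with compact support in $\mathrm{O}_k$. Then
\be
v_k=(1-\phi)\,v_{k-1}+\phi\,u
\ee
has the required properties.

On each compact set the sequence $(v_k)$ is eventually constant. Its limit $v$ is therefore a fluid, and $\gamma$ and all the $\sigma_k$ are integral curves of $v$. The orbits containing the $\sigma_k$ converge in $\N_v$ both to $l_X$ and to $l_Y$. But $l_X\neq l_Y$: the forward orbit of $X$ is $\gamma$, so by (\ref{order}) we have $\tau<\tau(Y)$ on all of $l_X$. This contradicts (a).\\

(b)$\Rightarrow$(c). Let $g$ be chronological, and suppose that $g'<g$ is not globally hyperbolic. By (F1) and (F2), there are points $P,Q$ and future $g'$-causal curves $\sigma_k$ from $P$ to $Q$ that pass through points $X_k\notin\K_k$. We may assume that $P,Q\in\mathrm{int}\,\K_1$.

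For $1\leq j\leq k$, let $P_{j,k}$ be the last point of $\sigma_k$ in $\K_j$ before $X_k$, and let $Q_{j,k}$ be the first one after $X_k$. Both lie in $\partial\K_j$. After extracting a diagonal subsequence, we have $P_{j,k}\to P_j$ and $Q_{j,k}\to Q_j$ for each $j$. For $k>j$, the arc of $\sigma_k$ from $P_{j,k}$ to $Q_{j,k}$ lies in $\V\setminus\K_{j-1}$, and passes through $P_{j+1,k}$ and then $Q_{j+1,k}$. The sets $\partial\K_j$ and $\partial\K_{j+1}$ are disjoint, so Lemma 1(ii) applies. It gives future $g$-time-like curves in $\V\setminus\K_{j-1}$
\[
\mbox{from }P_j\mbox{ to }P_{j+1},\qquad\mbox{from }Q_{j+1}\mbox{ to }Q_j,\qquad\mbox{from }P_j\mbox{ to }Q_{j+1}.
\]
After smoothing, the first family makes a proper future-directed curve through the $P_j$, and the second makes a proper past-directed curve through the $Q_j$. The third family provides the rungs of a ladder. \Qed

Under these conditions, the result of Ref.~\cite{A13} on local spaces applies to every fluid. The local space of a reference frame made of nice $v$-adapted charts is thus an open subset of one 3-manifold, which up to diffeomorphism does not depend on $v$.

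\subsection{The link with global hyperbolicity}

A spacetime is {\it future reflecting} if $X\in\overline{I^-(Y)}$ implies $Y\in\overline{I^+(X)}$, and {\it past reflecting} if the converse holds. A causally continuous spacetime is strongly causal and has both properties \cite{BEE}. By (F3), a globally hyperbolic spacetime satisfies (d), as is well known.

\paragraph{Theorem 2.} (i) {\it A strongly causal spacetime that is future or past reflecting satisfies the conditions of Theorem 1 if and only if it is globally hyperbolic.}

\noi (ii) {\it There is a stably causal spacetime that satisfies them and is not globally hyperbolic.}

\medskip\noi{\it Proof of} (i). By time reversal, we may assume that $\V$ is future reflecting. Suppose that it is not globally hyperbolic; we shall find a ladder. By (F4) there is a smooth future-inextendible time-like curve $\gamma:[0,\infty[\,\to I^-(Q)$. It is proper by strong causality. Set
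\[
\mathrm{A}=\{Y\in\V;\ \gamma\subset I^-(Y)\}.
\]
The family of indecomposable futures contained in $\mathrm{A}$ includes $I^+(Q)$ and is stable under unions of chains. By Zorn's lemma it has a maximal element $\mathrm{F}=I^+(\eta)$. (Such maximal futures were introduced by Szabados \cite{Szabados} to define the causal boundary.) Let $s_k\to\infty$ be any sequence. Since $\eta\subset\mathrm{F}\subset\mathrm{A}$, there are future time-like curves $\rho_k$ from $\gamma(s_k)$ to $\eta(s_k)$.

Suppose that $R$ is an accumulation point of the sequence of curves $(\rho_k)$. For every $s$,
\[
R\in\overline{I^+(\gamma(s))}\qquad\mbox{and}\qquad R\in\overline{I^-(\eta(s))}.
\]
The first relation gives $I^+(R)\subset\mathrm{A}$. By reflectivity, the second gives $\eta(s)\in\overline{I^+(R)}$, whence $\mathrm{F}\subset I^+(R)$. So $I^+(R)=\mathrm{F}$ by maximality. Now the initial points of the $\rho_k$ leave every compact set. Hence the $\rho_k$ have a second accumulation point $R'$, on a small sphere around $R$. For the same reason $I^+(R')=\mathrm{F}$. This is impossible, since distinct points of a strongly causal spacetime have distinct futures.

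Each compact set therefore meets only finitely many $\rho_k$. As $(s_k)$ was arbitrary, $\eta$ is proper, and $(\gamma,\eta)$ is a ladder. \Qed

\subsection{The condition is weaker than global hyperbolicity}

We now prove Theorem 2(ii). S\'anchez \cite[\S6]{Sanchez} gave a metric $dt^2-f^2dx^2$ that is not globally hyperbolic but becomes so when $f$ is multiplied by any constant greater than 1. Here we need this for all narrower metrics, including those that approach $g$ arbitrarily fast at infinity.\\

Use coordinates $(t,x,y)\in\R\times\R\times\R^2$. Let $\mathrm{C}\subset[0,1]$ be the middle-thirds Cantor set, and call {\it gaps} the components of $\R\setminus\mathrm{C}$. Set
\[
d(x)=\mathrm{dist}(x,\mathrm{C}),\qquad r=\sqrt{d(x)^2+|y|^2},\qquad \Sp=\{r>0\}\subset\R^3,\qquad\V=\R\times\Sp .
\]
Consider the following open subsets of $\V$:
\be
\Omega=\{|t-x|+|y|<d(x)\},\qquad\Xi=\{|t|<3,\ |x|<3,\ 8|t-x|<|y|^2\}.
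\ee
They cover the set $\Pi=\V\cap\{t=x,\ |x|\leq2,\ |y|\leq1\}$, which is closed in $\V$. Choose a smooth function $m_0\geq1+1/r$ on $\Sp$, so that $h_0=m_0^2(dx^2+|dy|^2)$ is complete. Choose a smooth function $m\geq1$ on $\V$, with $m=1$ on $\Pi$ and $m=m_0$ outside $\Omega\cup\Xi$. Define
\be
g=dt^2-m^2\,(dx^2+|dy|^2).
\ee
The gradient of $t$ is time-like, so $g$ is stably causal. For each fixed $y$ with $0<|y|\leq1$, the segment $t=x\in[-2,2]$ is causal. It joins the compact sets $\Pi\cap\{t=-2\}$ and $\Pi\cap\{t=2\}$, and it contains $(0,0,y)$, which leaves every compact subset of $\V$ as $y\to0$. By (F3), $g$ is not globally hyperbolic. It remains to exclude ladders.\\

{\it Claim: a proper future time-like curve $\gamma$ on which $t$ is bounded above converges in $\R^4$ to a point $(a,a,0)$, where $a$ is the upper end of a gap.}

Parametrize $\gamma$ by $t$. As $m\geq1$, it is time-like for the Minkowski metric, so it has a limit $E\in\R^4$. By properness, $E\in\R\times\mathrm{C}\times\{0\}$. Outside $\Omega\cup\Xi$ its $h_0$-speed is less than 1. Since $h_0$ is complete, $\gamma$ must meet $\Omega\cup\Xi$ arbitrarily near $E$. It follows that $E=(a,a,0)$ with $a\in\mathrm{C}$. On $\Xi$ we have
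\[
(t-a)^2-(x-a)^2=(t-x)(t+x-2a)\leq8|t-x|<|y|^2 .
\]
As $\gamma$ lies in the Minkowski past of $E$, it avoids $\Xi$. So it lies in $\Omega$ at some time $t_1>a-1/3$.

Suppose that $x(t_2)\in\mathrm{C}$ at a later time $t_2<a$. Then $|y|>d(x)$ at $t_2$. Let $t_3\in[t_1,t_2[$ be the last time before $t_2$ at which $|y|\leq d(x)$, and set $\delta=d(x(t_3))>0$. On $]t_3,t_2]$ the curve is outside $\Omega\cup\Xi$, and its spatial projection has Euclidean length at least $\delta$. On the initial part of length $\delta$, we have $r\leq(\sqrt2+1)\delta<3\delta$. So the $h_0$-length is at least $1/3$, and $t_2-t_3\geq1/3$, a contradiction.

Hence $x(t)$ stays in a single gap $]\alpha,\beta[$ for $t\geq t_1$, and $a$ is one of its ends. The inequality $|t-x|<d(x)$ at $t_1$ gives $\alpha<t_1<a$. So $a=\beta$, as claimed.\\

The same argument shows that a proper past-directed time-like curve on which $t$ is bounded below converges to a point $(b,b,0)$, where $b$ is the {\it lower} end of a gap.

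For a ladder $(\gamma,\eta)$, inequality (\ref{order}) holds with $\tau=t$. Thus both statements apply, and $a\leq b$. As $\mathrm{C}$ has no isolated point, $a<b$. Choose $s\in\,]a,b[\,\setminus\mathrm{C}$. Rungs taken in $\V\setminus\K_k$ are Minkowski-causal curves whose ends tend to the null-separated points $(a,a,0)$ and $(b,b,0)$. So their points at time $s$ tend to $(s,s,0)$. This point belongs to $\V$, which is a contradiction. Thus (b) holds. \Qed

\section{Fluids with different Hausdorff spaces in one spacetime}\label{Many}

When the conditions of Theorem 1 fail, one might hope to retain a unique space by discarding the fluids whose space is not Hausdorff. The next theorem shows that this does not suffice.

\paragraph{Theorem 3.} {\it Let $\V=\R\times\Sp$, with $\Sp$ a connected 3-manifold, and let $\partial_t$ be future time-like. Suppose that there are an open interval $\mathrm{I}\neq\emptyset$ and an incomplete Riemannian metric $h$ on $\Sp$, such that $\partial_t+w$ is time-like whenever $t\in\mathrm{I}$, $w\in T\Sp$ and $|w|_h\leq1$. Then there are continuum many normal fluids
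\be
v=\partial_t+w_t,\qquad|w_t|_h\leq1,\qquad w_t=0\ \mbox{ for }t\notin\mathrm{I},
\ee
whose spaces are pairwise non-homeomorphic Hausdorff manifolds.}\\

It is classical that $\R^4$ is also the product of $\R$ with the Whitehead manifold, and Newman and Clarke \cite{NC} obtained a metric on $\R^4$ whose Cauchy surface is not $\R^3$. In Theorem 3 the metric is given in advance, and all the fluids have to be time-like for it.

The proof occupies Subsects.~\ref{W}--\ref{Count}. By an affine change of $t$ and a constant rescaling of $h$, we assume that $[0,3]\subset\mathrm{I}$.

\subsection{The manifolds $\W_\alpha$}\label{W}

Gabai \cite{Gabai} showed that the Whitehead manifold is the union of two copies of $\R^3$ whose intersection is a copy of $\R^3$. Garity, Repov\v{s} and Wright \cite{GRW} found uncountably many manifolds with this property. We need a smooth version in which the three copies share a closed half-space, so we give the construction.\\

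Let $\Theta=(\R/20\Z)\times\R^2$, with coordinates $(\theta,z_1,z_2)$. Consider the arcs
\[
\J_+=\,]-2,12[\,,\qquad\J_-=\,]-12,2[\,,\qquad\G=\,]-2,2[\,,\qquad\G'=\,]8,12[\,.
\]
The arcs $\J_\pm$ cover the circle, and $\J_+\cap\J_-=\G\cup\G'$. Set
\be
\Lc=\{|\theta|\leq1,\ z_1\leq0\}.
\ee
We regard $\Lc$ as a closed subset both of $\Theta$ and of $\R^3$.

Draw the Whitehead curve $c:\R/20\Z\to\Theta$ as follows. For $|\theta|\leq3$, $c(\theta)=(\theta,0,0)$. The arc $c([3,8])$ is a hairpin that runs forward to the angle $11$ and back to the angle $1$. The arc $c([8,12])$ is the straight segment from $(1,1,0)$ to $(-1,1,0)$. The arc $c([12,17])$ is a hairpin that runs on to the angle $-11\equiv9$ and back to the angle $-3$. The two bends are hooked together in a single clasp. Over $[-2,2]$ the curve consists of the two strands $z=(0,0)$ and $z=(1,0)$.

For an odd prime $p$, let $c_p$ be obtained by tying a $(2,p)$ torus knot in one strand, inside a small ball over $]4,6[$. Then
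\be\label{curve}
\begin{gathered}
c_p([2,12])\subset\J_+\times\R^2,\qquad c_p([-12,-2])\subset\J_-\times\R^2,\\
c_p([8,12])\subset\G\times\R^2 .
\end{gathered}
\ee
Let $\nu:(\R/20\Z)\times\,]-\delta,\delta[^2\to\Theta$ parametrize a tube around $c_p$, with $\nu=\mathrm{id}$ for $|\theta|\leq3$. Take $\delta<1/2$ so small that the corresponding parts of the tube satisfy (\ref{curve}), and that the part with parameter $\theta\notin\G$ meets $\G\times\R^2$ only where $z_1>1/2$.

Let $k:\R\to\,]-\delta,\delta[$ be an increasing diffeomorphism, equal to the identity near 0. Let $\tilde k(s)=s$ for $s\leq0$ and $\tilde k(s)=k(s)$ for $s\geq0$. Let $\phi(\theta)\in[0,1]$ be smooth, equal to 1 on $[-1,1]$, with support in $\G$. Define $e_p(\theta,z)=\nu(\theta,k(z_1),k(z_2))$ for $\theta\notin\G$, and for $\theta\in\G$,
\be
e_p(\theta,z)=\big(\theta,\ (1-\phi)k(z_1)+\phi\,\tilde k(z_1),\ (1-\phi)k(z_2)+\phi\,z_2\big).
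\ee
The last two components have positive derivatives in $z_1$ and $z_2$ respectively, and the $z_1$ component is less than $\delta$. Hence $e_p:\Theta\to\Theta$ is a smooth open embedding with core $c_p$. It satisfies
\be\label{ep}
\begin{gathered}
e_p=\mathrm{id}\ \mbox{ on }\Lc,\qquad e_p(\J_\pm\times\R^2)\subset\J_\pm\times\R^2,\\
e_p\big((\G\cup\G')\times\R^2\big)\subset\G\times\R^2 .
\end{gathered}
\ee

Let $\alpha=\{p_1<p_2<\dots\}$ be an infinite set of odd primes. Define $\W=\W_\alpha$ as the increasing union of copies $\Theta_0\subset\Theta_1\subset\dots$ of $\Theta$, the inclusion $\Theta_{i-1}\subset\Theta_i$ being $e_{p_i}$. This is a connected, Hausdorff, second countable 3-manifold, and $\Lc$ is a closed subset of it. Let $\U_\pm$ and $\U_0$ be the increasing unions of the copies of $\J_\pm\times\R^2$ and of $\G\times\R^2$ respectively. By (\ref{ep}),
\be\label{split}
\W=\U_-\cup\U_+,\qquad\U_-\cap\U_+=\U_0\supset\Lc .
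\ee

\subsection{$\W_\alpha$ is the space of a vector field on $\R^4$}

The next lemma gives relative forms of known facts on increasing unions of cells \cite{Brown} and on submersions with Euclidean fibres \cite{Meigniez}. It is proved by the usual rescaling argument.

\paragraph{Lemma 2.} (i) {\it There are diffeomorphisms $\psi_\pm:\R^3\to\U_\pm$ and $\psi_0:\R^3\to\U_0$ that are the identity on $\Lc$.}

\noi (ii) {\it Let $f:\R^3\to\R^3$ be a smooth embedding that is the identity on $\Lc$. There are embeddings $f_t:\R^3\to\R^3$, jointly smooth in $(t,x)$ and equal to the identity on $\Lc$, such that $f_t=\mathrm{id}$ for $t\leq0$, $f_t$ is onto for $t<1$, and $f_t=f$ for $t\geq1$.}

\Proof Move the origin to an interior point of the convex set $\Lc$, and let $\B_R$ be the closed ball of radius $R$. We first show the following.

{\it $(*)$ Let the embedding $\varphi:\R^3\to\R^3$ be the identity on a set $\mathrm{A}\supset\Lc$ that is star-shaped about the origin. For any $R$, there is a smooth isotopy through diffeomorphisms of $\R^3$, fixing $\mathrm{A}$ pointwise, from the identity to a diffeomorphism $\Phi$ that equals $\varphi$ on $\B_R$.}

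Indeed, the embeddings $\varphi_\lambda(x)=\varphi(\lambda x)/\lambda$, for $\lambda_0\leq\lambda\leq1$, fix $\mathrm{A}$. If $\lambda_0>0$ is small, then $\varphi_{\lambda_0}=\mathrm{id}$ on $\B_R$. Their velocity field $(\partial_\lambda\varphi_\lambda)\circ\varphi_\lambda^{-1}$ is defined on the open set $\bigcup_\lambda\{\lambda\}\times\varphi_\lambda(\R^3)$ and vanishes on $\mathrm{A}$. Multiply it by a function with compact support in that set, equal to 1 on $\bigcup_\lambda\{\lambda\}\times\varphi_\lambda(\B_R)$. The flow of the product is the required isotopy.

(i) Each of the three sets is an increasing union $\U=\bigcup\mathrm{E}_i$, where a change of the coordinate $\theta$ gives diffeomorphisms $\chi_i:\R^3\to\mathrm{E}_i$ that fix $\Lc$. Choose compact sets $\mathrm{C}_i\subset\mathrm{E}_i$ with union $\U$. At step $i$, take $R_i\geq R_{i-1}+1$ with $\chi_i(\B_{R_i})\supset\mathrm{C}_i$. Apply $(*)$ to $\varphi=\chi_{i+1}^{-1}\circ\chi_i$, with $\mathrm{A}=\Lc$ and $R=R_i$, and replace $\chi_{i+1}$ by $\chi_{i+1}\circ\Phi$. Then $\chi_{i+1}=\chi_i$ on $\B_{R_i}$. The limit of the $\chi_i$ is a diffeomorphism onto $\U$.

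(ii) Starting from $F_0=\mathrm{id}$, construct diffeomorphisms $F_n$ equal to $f$ on $\Lc\cup\B_n$ as follows. Apply $(*)$ to $\varphi=F_n^{-1}\circ f$, with $\mathrm{A}=\Lc\cup\B_n$ and $R=n+1$, and set $F_{n+1}=F_n\circ\Phi$. Let $f_t$ run through the resulting isotopy from $F_n$ to $F_{n+1}$ for $1-2^{-n}\leq t\leq1-2^{-n-1}$, and be stationary near the ends of this interval. Set $f_t=\mathrm{id}$ for $t\leq0$ and $f_t=f$ for $t\geq1$. On $\B_n$ we have $f_t=f$ for all $t\geq1-2^{-n}$, so the family is smooth at $t=1$ as well. \Qed

Apply (ii) to $f^\pm=\psi_\pm^{-1}\circ\psi_0$, and define embeddings $\Psi_t:\R^3\to\W$ by
\be
\Psi_t=\psi_-\circ f^-_t\quad(t\leq2),\qquad\Psi_t=\psi_+\circ f^+_{3-t}\quad(t\geq1).
\ee
Both formulas give $\psi_0$ for $1\leq t\leq2$. The mapping $(t,x)\mapsto(t,\Psi_t(x))$ is a diffeomorphism of $\R^4$ onto the open set
\be
\big(]-\infty,1[\,\times\U_-\big)\ \cup\ \big(\R\times\U_0\big)\ \cup\ \big(]2,\infty[\,\times\U_+\big)\ \subset\ \R\times\W .
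\ee
By (\ref{split}), this set meets every line $\R\times\{\mathrm{point}\}$ in a non-empty {\it interval}. The orbit space of $\partial_t$ on it is therefore $\W$. Pulling $\partial_t$ back, we obtain a smooth field $\partial_t+\omega_t$ on $\R\times\R^3$ whose orbit space is $\W$. Its spatial part $\omega_t$ vanishes on $\Lc$, and vanishes everywhere for $t\notin[0,3]$.

\subsection{Transfer of this field to the given spacetime}

Introduce on $\R^3$ the global coordinates
\be
x_1=\theta\,e^{-z_1},\qquad x_2=z_2,\qquad x_3=z_1+x_1^2+1 .
\ee
If $x_3\leq1$, then $z_1\leq-x_1^2\leq0$ and $|\theta|\leq|x_1|e^{-x_1^2}\leq1$. Thus $\{x_3\leq1\}\subset\Lc$, and $\omega_t$ has its support in $\{x_3\geq1\}$. We now squeeze the half-space $\mathrm{H}=\{x_3\geq0\}$ into $\Sp$, so as to make the motion slow. Norms on $\mathrm{H}$ are Euclidean in the coordinates $x_i$.

\paragraph{Lemma 3.} {\it If $(\Sp,h)$ is incomplete, then for any continuous function $\mu>0$ on $\mathrm{H}$ there is a proper smooth embedding $j:\mathrm{H}\to\Sp$ with $\|dj\|\leq\mu$.}

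\Proof Fix a point of $\Sp$, and let $\ell<\infty$ be the radius of the largest open ball on which its exponential map is defined. Some unit-speed geodesic from this point is defined exactly on $[0,\ell[$, and hence leaves every compact set. By the Hopf--Rinow argument, the closed balls of radius less than $\ell$ about the point are compact. The geodesic is therefore minimizing, since otherwise it would stay in such a ball. In particular it is embedded.

Write it as $\rho(s)$, where $s\in\,]0,\ell[$ is the remaining length. With a parallel orthonormal normal frame $(n_1,n_2)$, set
\[
F(s,\xi)=\exp_{\rho(s)}(\xi_1n_1+\xi_2n_2).
\]
There is a continuous function $b>0$ such that, on $\{|\xi|\leq b(s)\}$, $F$ is an embedding and $\|dF\|\leq2$.

Put $y=(x_1,x_2)$ and $r=x_3+|y|^2$. The function $r$ is proper on $\mathrm{H}$, with $|y|^2\leq r$, and $(r,y)$ are coordinates. Define
\be
j(x)=F\big(s(r),\,\varepsilon(r)\,y\big),
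\ee
where $s$ and $\varepsilon$ are smooth positive functions on $[0,\infty[$, with $s<\ell$, $s'<0$ and $s\to0$ at infinity. We require
\be\label{small}
\begin{gathered}
\varepsilon\sqrt r\leq\min\big(b(s),s\big),\\
\big(|s'|+|\varepsilon'|\sqrt r\big)\sqrt{1+4r}+\varepsilon\ \leq\ \tfrac12\min\{\mu(x);\ x\in\mathrm{H},\ r(x)\leq r\}.
\end{gathered}
\ee
A function $\int_r^\infty u$, with $u>0$ smooth and small enough, is smaller than any prescribed positive continuous function, and so is the absolute value of its derivative. Hence (\ref{small}) can be met by choosing first $s$ and then $\varepsilon$ of this form.

The mapping $j$ is then an injective immersion with $\|dj\|\leq\mu$. The point $j(x)$ is within distance $s(r)$ of $\rho(s(r))$, so it leaves every compact set as $r\to\infty$. Thus $j$ is proper. \Qed

Take $\mu=1/(1+\max_{t\in[0,3]}|\omega_t|)$. Set $w_t=j_*\omega_t$ on $j(\mathrm{H})$ and $w_t=0$ elsewhere. This field is smooth, because $j\{x_3\geq1\}$ is closed in $\Sp$ and lies in the open set $j\{x_3>0\}$. We have $|w_t|_h\leq1$, and $w_t=0$ for $t\notin\mathrm{I}$. So $v_\alpha=\partial_t+w_t$ is a fluid. It is normal, since each orbit meets a slice $t=\mathrm{Constant}$ at most once.

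The open sets $\Sp'=\Sp\setminus j\{x_3\geq1\}$ and $\Sp''=j\{x_3>0\}$ cover $\Sp$. Both $\R\times\Sp'$ and $\R\times\Sp''$ are unions of orbits. Their orbit spaces are $\Sp'$ and $\W'=\W\setminus\{x_3\leq0\}$, where subsets of $\{x_3\leq1\}\subset\Lc$ are regarded as subsets of $\W$. The space of $v_\alpha$ is thus a union of two open sets:
\be\label{glue}
\N_\alpha=\Sp'\cup\W',\qquad\Sp'\cap\W'=\{0<x_3<1\}\cong\R^3 .
\ee
Each of them is Hausdorff. A point outside $\W'$ and a point outside $\Sp'$ are separated by the open sets $\Sp\setminus j\{x_3\geq\frac12\}$ and $\W\setminus\{x_3\leq\frac12\}$. Hence {\it $\N_\alpha$ is a second countable Hausdorff manifold.}

\subsection{The spaces $\N_\alpha$ have continuum many topologies}\label{Count}

The knots tied in the curves $c_p$ serve as labels, a familiar device in the study of open 3-manifolds (see e.g.\ Ref.~\cite{Myers}). Let $\kappa$ be the circle $z=(1,0)$ in $\Theta_0$, which is disjoint from $\Lc$. Set $\mathcal{G}_\alpha=\pi_1(\W_\alpha\setminus\kappa)$.

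We use Kurosh's theorem in this form: a non-cyclic, freely indecomposable subgroup of a free product lies in a conjugate of a factor. Distinct conjugates of factors intersect trivially.

\paragraph{Lemma 4.} {\it The group $\mathcal{G}_\alpha$ is non-cyclic and freely indecomposable. For an odd prime $p$, it has two distinct elements with the same $p$th power if and only if $p\in\alpha$.}

\Proof Choose solid tori $\T_i=\{|z|\leq R_i\}\subset\Theta_i$, with $R_0=2$, so large that $\T_{i-1}\subset\mathrm{int}\,\T_i$ and $\bigcup\T_i=\W$. Then $\kappa$ is a core of $\T_0$, and $\T_{i-1}$ is a tubular neighborhood of $c_{p_i}$ in $\T_i$. The shell $\T_i\setminus\mathrm{int}\,\T_{i-1}$ is the union, along tori, of three pieces (see e.g.\ Ref.~\cite{Budney}):
\begin{itemize}
\item the exterior of the Whitehead link, which is hyperbolic and contains $\partial\T_i$;
\item the product of a circle and a disc with two holes, which contains $\partial\T_{i-1}$;
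\item the exterior of the $(2,p_i)$ torus knot, with group $\langle a,b\mid a^2=b^{p_i}\rangle$.
\end{itemize}
All pieces are irreducible with incompressible boundary. Hence so is $\mathrm{M}_i=\T_i\setminus\mathrm{int}\,\T_0$ for $i\geq1$, the groups of the pieces inject, and $\mathcal{G}_\alpha$ is the increasing union of the torsion-free groups $\pi_1(\mathrm{M}_i)$. The last two pieces are Seifert fibred. Their fibres differ on the common torus, being the meridian of the knot and the slope $\pm2p_i$. So the pieces form the JSJ decomposition of $\mathrm{M}_i$.

A compact irreducible 3-manifold with incompressible boundary has a freely indecomposable group \cite[Thm.~7.1]{Hempel}. In a free product decomposition of $\mathcal{G}_\alpha$, each non-cyclic group $\pi_1(\mathrm{M}_i)$ thus lies in a conjugate of a factor. As these groups are nested, this conjugate is the same for all $i$, and the decomposition is trivial.

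If $p=p_i$, the distinct elements $b$ and $aba^{-1}$ have the same $p$th power.

Now let $p\notin\alpha$, and let $x^p=y^p$ in some $\pi_1(\mathrm{M}_i)$. There being no torsion, we may assume that this element is non-trivial. Its centralizer contains $x$ and $y$. In the group of a compact, orientable, irreducible 3-manifold bounded by tori, the centralizer of a non-trivial element is either abelian or conjugate into the group of a Seifert piece of the JSJ decomposition (Jaco--Shalen and Johannson; see \cite[Thm.~1.1]{Friedl}).

In the first case $(xy^{-1})^p=1$, so $x=y$. In the second case $x$ and $y$ lie in a central extension, with kernel $\Z$, of $\Z*\Z$ or of $\Z_2*\Z_q$ with $q\in\alpha$. These free products have no $p$-torsion, and their non-trivial elements have cyclic centralizers. So $p$th roots are unique in them, and $x=yf$ with $f$ central. Then $f^p=1$, and again $x=y$. \Qed

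\noi{\it End of the proof of Theorem 3.} If two open sets with non-empty connected intersection cover a connected manifold, both are connected. This applies to $\Sp=\Sp'\cup\Sp''$ and to $\W\setminus\kappa=\{x_3<1\}\cup(\W'\setminus\kappa)$. Van Kampen's theorem, applied to the latter cover and then to (\ref{glue}), gives
\be\label{freeprod}
\pi_1(\N_\alpha\setminus\kappa)\cong\pi_1(\Sp')*\mathcal{G}_\alpha .
\ee
For a group $\mathcal{G}$ and an element $u\neq1$, define a set $\mathcal{P}(\mathcal{G},u)$ of odd primes as follows: $p$ belongs to it if some non-cyclic, freely indecomposable subgroup containing $u$ has two distinct elements with the same $p$th power. Take for $\mathcal{G}$ the group (\ref{freeprod}), with $u\in\mathcal{G}_\alpha$. By Kurosh's theorem, every such subgroup lies in $\mathcal{G}_\alpha$. By Lemma 4,
\be
\mathcal{P}(\mathcal{G},u)=\alpha .
\ee

A given smooth 3-manifold has only countably many smooth knots up to ambient isotopy, because the isotopy classes are open in the separable space of embeddings. Each knot complement has a countable group. So one manifold yields only countably many sets $\mathcal{P}$. Since homeomorphic smooth 3-manifolds are diffeomorphic \cite{Munkres}, each homeomorphism type is that of $\N_\alpha$ for at most countably many $\alpha$. There are continuum many sets $\alpha$, hence continuum many types. \Qed

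\subsection{Application to static spacetimes}

A standard static spacetime is $\R\times\Sp$ with $g=\beta\,(dt^2-h_{\rm opt})$, where $\beta>0$ is a function on $\Sp$ and $h_{\rm opt}$ is a Riemannian metric on $\Sp$, the optical metric. It is globally hyperbolic if and only if $h_{\rm opt}$ is complete \cite[\S3.6]{BEE}. The static observers measure the speed of $\partial_t+w$ to be $|w|_{h_{\rm opt}}$, in units of the speed of light. Theorem 1, and Theorem 3 with $h=h_{\rm opt}/\epsilon^2$, give:

\paragraph{Corollary.} {\it For a four-dimensional standard static spacetime, exactly one of the following holds.}

\noi (i) {\it It is globally hyperbolic, and the space of every fluid is diffeomorphic to $\Sp$.}

\noi (ii) {\it It is not globally hyperbolic. Then, for any $\epsilon\in\,]0,1[$, there are continuum many fluids with pairwise non-homeomorphic Hausdorff spaces, which have speed at most $\epsilon$ relative to the static observers and are static for $|t|\geq\epsilon$.}\\

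The number in (ii) is the largest possible, since there are only continuum many smooth vector fields. Case (ii) includes the Schwarzschild spacetime of negative mass. It also includes the simply connected anti-de Sitter spacetime, whose optical metric is that of an open hemisphere. There, the spaces $\N_\alpha$ are contractible, because $\V\cong\R\times\N_\alpha$ \cite[\S1]{HL}.

\section{Conclusion}

We have answered the two questions of Sect.~\ref{Known}:\\

i) Every reference fluid has a Hausdorff space exactly when all strictly narrower metrics are globally hyperbolic, or equivalently when there is neither a closed time-like curve nor a ladder. No normality assumption is then needed, and the space is unique up to diffeomorphism. Among causally continuous spacetimes this property characterizes global hyperbolicity. Among stably causal ones it defines a strictly larger class.\\

ii) Outside that class, the topology of space can depend on the observers, even if only Hausdorff spaces are admitted. In anti-de Sitter spacetime, arbitrarily slow motions during an arbitrarily short interval of static time lead to continuum many topologies. During that interval some observers leave through infinity and others enter. The observers present at any one time form a copy of $\R^3$, but the set of all observers need not.\\

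We have not determined which contractible 3-manifolds occur as spaces in anti-de Sitter spacetime, nor which non-static spacetimes admit several Hausdorff spaces beyond those covered by Theorem 3.

\end{document}
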